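\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{An analytical formula for the temperature inside a body from lateral data on an arbitrary part of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a closed formula for the value at $(x_0,t_0)$ of a solution of the heat equation in a bounded Lipschitz domain of any dimension. It uses the Cauchy data on an arbitrary open piece of the boundary during an arbitrarily short time before $t_0$. It needs no initial data and no geometric condition, converges exponentially, and has a H\"older error bound for noisy data. For a rod we determine the best H\"older exponent that any method can have at the final time of observation, and show that the formula attains every smaller exponent. We also answer a question of Ikehata on fundamental solutions of the backward heat equation that decay on one side of a curved hypersurface.

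\noindent AMS: 35R30, 35R25, 35K05
\end{abstract}

\section{Introduction}

Suppose that the temperature and the heat flux of a homogeneous isotropic body are recorded on a small patch of its surface. The rest of the surface is out of reach and the past of the body is unknown. Can one write down the present temperature at a prescribed inner point in terms of the record? How accurate can the answer be if the record is noisy?

Let $\Omega\subset\R^n$, $n\ge1$, be a bounded connected open set with Lipschitz boundary and outward unit normal $\nu$. Let $u$ satisfy
\begin{equation}\label{heat}
\partial_tu=\triangle u\quad\text{in }\Omega\times]0,T[,
\end{equation}
and let $u$ and $\partial u/\partial\nu$ be given on a relatively open set $\Gamma\subset\partial\Omega\times]0,T[$.

For smooth domains and $n\le3$, Ikehata \cite[Theorem 4.1, Corollary 5.1]{I} found two formulae for $u(x_0,t_0)$ in terms of these data and of $u(\cdot,0)$ on a part of $\Omega$. His hypothesis is that $\Omega\times\{T\}$ and all the unobserved parts of the lateral and initial boundary lie in a half space
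\begin{equation}\label{half}
c\,(x-x_0)\cdot\omega-(t-t_0)\le-\eta,\qquad c,\eta>0,\quad\omega\in S^{n-1}.
\end{equation}
In particular, a whole cap of $\partial\Omega$, cut off by a plane through $x_0$, has to be observed from time $0$ until after $t_0$.

We remove both this hypothesis and the initial data. The results of Sections 4--6 can be summarized as follows.

(1) Let $S\ne\emptyset$ be any relatively open subset of $\partial\Omega$, let $x_0\in\Omega$ and $0<h\le t_0\le T$. There are $\theta\in]0,1[$ and an explicit kernel $v_\tau$ such that
\[
u(x_0,t_0)=\int_{t_0-h}^{t_0}\int_S\Big(\frac{\partial u}{\partial\nu}v_\tau-u\frac{\partial v_\tau}{\partial\nu}\Big)dS\,dt+O(e^{-\theta\tau}),\qquad\tau\to\infty.
\]
For noise of size $\epsilon$ a suitable $\tau$ gives the error $O(\epsilon^\theta)$. Together with the continuity of $u$, this yields every value of $u$ that the data on $\Gamma$ determine.

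(2) For $\Omega=]0,L[$, $S=\{0\}$ and $t_0=T$, define $\theta_*$ by
\[
\frac1{\sqrt2}\int_0^{\theta_*}\sqrt{\cot(\pi\sigma/2)}\,d\sigma=1-\frac{x_0}L .
\]
The formula attains every exponent $\theta<\theta_*$. No method attains an exponent $\theta>\theta_*$, even if the initial temperature is known exactly. The same number governs wide plates in all dimensions. For other domains we do not determine the best exponent.

(3) The fundamental solution $K_z$ of \cite{I} is the member $E=1$ of a family $K_{z,E}$ indexed by entire functions $E$. If any sequence of fundamental solutions tends to zero near a given compact set, then explicit members of this family do so exponentially.

\subsection{The approach to the formula}

We start from a fundamental solution of the backward heat equation supported in a thin time strip, and let its pole move in $\C^n$ on an analytic disc with centre $x_0$. The disc is chosen so that none of its points produces a singularity on $\partial\Omega\setminus S$, and so that the points of one boundary arc produce no singularity on $\overline\Omega$. We then subtract from the kernel with pole $x_0$ a weighted mean of the kernels with poles on that arc. The result is still a fundamental solution in the body, and it is exponentially small on $\partial\Omega\setminus S$. Sections 2 and 3 contain the preparations.

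The ingredients have the following origins. Fundamental solutions supported in a strip are due to Jones \cite{J2}; we obtain one from a series of Tikhonov's type \cite{T}. The weight is that of the Carleman--Goluzin--Krylov formula (see \cite{A}). Moving a pole along a path is Runge's classical idea. The holomorphic extension of solutions of \eqref{heat} in the space variables is well known in the study of reachable states; see Strohmaier and Waters \cite{SW}.

\subsection{The hidden parameter}

Yarmukhamedov's fundamental solutions of the Laplace equation \cite{Y} depend on an entire function. In \cite[Remark 5.3]{I} Ikehata asked whether $K_z$ has a similar parameter, and whether the plane on one side of which $K_z$ decays can be replaced by another hypersurface. Result (3), proved in Section 6 with the same analytic discs, answers both questions affirmatively.

\subsection{Later formulae and the sideways heat equation}

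Makhmudov, Makhmudov and Tarkhanov \cite{MMT} gave an explicit formula from data on $S\times]0,T[$ under restrictions on the configuration of $S$. Kurilenko and Shlapunov \cite{KS}, and Vilkov, Kurilenko and Shlapunov \cite{VKS}, treated general smooth $\Omega$ and $S$. They reduced the problem to the continuation of a heat potential from the exterior across $S$, a reduction which is implicit in our construction too. Their formulae are series in a doubly orthogonal system of solutions, which must first be found for the domains in question. Our kernel involves no such auxiliary problem and comes with a rate of convergence.

Uniqueness, H\"older stability with some exponent, and convergence of variational regularizations are known through Carleman estimates \cite{V,K}. For the sideways heat equation on a half line, with data on an infinite time interval and errors measured in $L^2$ in time, the best exponent is $1-x_0/L$ in our notation \cite{C,Ta}. We have not found the exponent $\theta_*$ for the final time in the literature. It is strictly smaller: at the midpoint of the rod it is about $0.198$ instead of $1/2$.

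\section{Weak solutions and an integration by parts formula}

As in \cite{I}, we use the formulation of \cite{DL}. By a \emph{solution} of \eqref{heat} with flux $g\in L^2(\partial\Omega\times]0,T[)$ we mean a function $u\in L^2(0,T;H^1(\Omega))$ with $u'\in L^2(0,T;(H^1(\Omega))')$ such that, for almost every $t$,
\begin{equation}\label{weak}
\langle u'(t),\phi\rangle+\int_\Omega\nabla u\cdot\nabla\phi\,dx=\int_{\partial\Omega}g\phi\,dS,\qquad\phi\in H^1(\Omega).
\end{equation}
We write $f\in L^2(\partial\Omega\times]0,T[)$ for the trace of $u$. The Robin condition of \cite{I} corresponds to $g=h_0-\rho f$. For $\Sigma\subset\partial\Omega\times]0,T[$ set
\[
\|(f,g)\|_\Sigma=\|f\|_{L^2(\Sigma)}+\|g\|_{L^2(\Sigma)}.
\]
Solving \eqref{weak} with $g=0$ for $t>T$, we extend $u$ to $]0,T+1[$. By hypoellipticity it is smooth in $\Omega\times]0,T+1[$, so $u(x_0,T)$ has a meaning.

\begin{proposition}\label{green}
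Let $x_0\in\Omega$, $0<t_1<t_0\le T$, and let $O\supset\overline\Omega$ be open. Let $v$ be a distribution on $O\times\R$, supported in $t_1\le t\le t_0$, with $(\partial_t+\triangle)v+\delta_{(x_0,t_0)}=0$. Then every solution $u$ satisfies
\[
u(x_0,t_0)=\int_{t_1}^{t_0}\int_{\partial\Omega}\Big(gv-f\frac{\partial v}{\partial\nu}\Big)dS\,dt .
\]
\end{proposition}

\begin{proof}
Take $\chi\in C_0^\infty(\Omega\times]0,T+1[)$ equal to $1$ near $(x_0,t_0)$. Then $\tilde v=(1-\chi)v$ is smooth. Put $\phi=\tilde v(\cdot,t)$ in \eqref{weak} and integrate by parts in $t$ and $x$. This shows that the boundary integral equals $-\int_0^{T+1}\int_\Omega u\,(\partial_t+\triangle)\tilde v\,dx\,dt$. Now
\[
-(\partial_t+\triangle)\tilde v=\delta_{(x_0,t_0)}+(\partial_t+\triangle)(\chi v).
\]
The last term annihilates $u$, because $\chi v$ has compact support and $u$ is a smooth solution of the heat equation near that support.
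\end{proof}

\section{Fundamental solutions with a complex pole}

For $y,\zeta\in\C^n$ we write $y\cdot\zeta=\sum y_j\zeta_j$, and $|y|$ is the Hermitian norm. A \emph{fundamental solution} is a distribution $K$ on $\R^{n+1}$ with $(\partial_t+\triangle)K+\delta_0=0$. The standard one is the restriction to real $y$ of
\[
\Phi(y,t)=(4\pi|t|)^{-n/2}e^{y\cdot y/(4t)}\quad(t<0),\qquad\Phi(y,t)=0\quad(t\ge0).
\]
We have $\Re(y\cdot y)=|\Re y|^2-|\Im y|^2$. Hence on the open set
\[
Z=\{(y,t)\in\C^n\times\R\ :\ t\neq0\ \text{ or }\ |\Im y|<|\Re y|\}
\]
the function $\Phi$ is smooth, is holomorphic in $y$, and satisfies $(\partial_t+\triangle_y)\Phi=0$.

\subsection{Localization in time}

Given $h>0$, let $\beta(s)=\exp\{-(s-h/3)^{-2}-(2h/3-s)^{-2}\}$ for $h/3<s<2h/3$ and $\beta(s)=0$ otherwise. Set
\[
q(s)=(4\pi s)^{-n/2}\,\frac{\int_s^\infty\beta(s')\,ds'}{\int_0^\infty\beta(s')\,ds'},\qquad s>0 .
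\]
With $(a)_k=a(a+1)\cdots(a+k-1)$, define
\begin{equation}\label{J}
J_h(y,t)=\sum_{k=0}^\infty\frac{q^{(k)}(-t)\,(y\cdot y)^k}{4^k\,k!\,(n/2)_k}\quad(t<0),\qquad J_h(y,t)=0\quad(t\ge0).
\end{equation}

\begin{proposition}\label{strip}
We have $J_h=\Phi$ for $t>-h/3$ and $J_h=0$ for $t\le-2h/3$. On $Z$ the function $J_h$ is smooth, is holomorphic in $y$, and satisfies $(\partial_t+\triangle_y)J_h=0$. Its restriction to $\R^{n+1}$ is a fundamental solution.
\end{proposition}

\begin{proof}
Let $s>0$. On the circle $|s'-s|=s/4$ one has $\Re(s'^{-2})\ge1/(2s^2)$. Cauchy's estimate gives
\[
|(d/ds)^ke^{-1/s^2}|\le k!\,(4/s)^ke^{-1/(2s^2)}\le4^k(k!)^{3/2}.
\]
By Leibniz's rule, $|q^{(k)}|\le C^{k+1}(k!)^{3/2}$ on each compact subset of $]0,\infty[$. Since $(n/2)_k\ge2^{-k}k!$, the series \eqref{J} and all its termwise derivatives converge locally uniformly on $\C^n\times]-\infty,0[$. The identity
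\[
\triangle_y(y\cdot y)^k=4k(k-1+n/2)(y\cdot y)^{k-1}
\]
gives the equation for $t<0$. For $0<s<h/3$ we have $q^{(k)}(s)=(n/2)_k(-s)^{-k}q(s)$, so the sum is $\Phi$ for $-h/3<t<0$. Finally $q(s)=0$ for $s\ge2h/3$. The remaining assertions follow from those for $\Phi$.
\end{proof}

We record a consequence. For $y\in\R^n$ and $t_0\in\R$ the function
\begin{equation}\label{U}
U(x,t)=J_h(x-y,\,t_0-t-h/4)
\end{equation}
is a smooth solution of the heat equation in $(\R^n\setminus\{y\})\times\R$. It is positive for $t=t_0$ and vanishes for $|t-t_0|\ge h/2$.

\subsection{A weighted mean value formula}

Let $\mathcal A$ be the space of continuous functions on $\{w\in\C:|w|\le1\}$ that are holomorphic in the interior. For $0<\theta<1$, $\tau\ge0$ and $|\alpha|\le\pi$ put
\begin{equation}\label{p}
p_\tau(\alpha)=\frac1{2\pi}\left|\frac{\sin((\pi\theta+\alpha)/2)}{\sin((\pi\theta-\alpha)/2)}\right|^{i\tau/\pi}\times
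\begin{cases}e^{(1-\theta)\tau},&|\alpha|<\pi\theta,\\ e^{-\theta\tau},&|\alpha|>\pi\theta.\end{cases}
\end{equation}
The next lemma is the identity behind the Goluzin--Krylov formula.

\begin{lemma}\label{mean}
Every $F\in\mathcal A$ satisfies $F(0)=\int_{-\pi}^\pi F(e^{i\alpha})p_\tau(\alpha)\,d\alpha$.
\end{lemma}

\begin{proof}
For $|w|<1$ let
\begin{equation}\label{phi}
\varphi_\theta(w)=\theta+\frac i\pi\log\frac{1-e^{i\pi\theta}w}{1-e^{-i\pi\theta}w}
=\theta+\frac2\pi\sum_{k\ge1}\frac{\sin k\pi\theta}{k}w^k .
\end{equation}
The series shows that $\Re\varphi_\theta$ is the Poisson integral of the characteristic function of the arc $|\alpha|<\pi\theta$. In particular $0<\Re\varphi_\theta<1$. Thus $e^{\tau(\varphi_\theta-\theta)}$ is bounded, equals $1$ at $0$, and has the boundary values $2\pi p_\tau(\alpha)$ for $\alpha\ne\pm\pi\theta$. Apply the mean value theorem to $Fe^{\tau(\varphi_\theta-\theta)}$ on $|w|=r$ and let $r\to1$.
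\end{proof}

\subsection{A disc along a path}

Let $\gamma:\C\to\C^n$ be a polynomial map with real coefficients and let $d>0$. Let $m$ be the maximum of $|\gamma'(s)|$ over the complex $s$ with $\dist(s,[0,1])\le1$. Define
\begin{equation}\label{disc}
\ell=\max\Big\{2,\frac{3m}d\Big\},\quad\theta=\frac{e^{-\ell}}\pi,\quad
\psi(w)=\gamma\Big(-\frac1\ell\log\big(1-(1-e^{-\ell})w\big)\Big).
\end{equation}

\begin{lemma}\label{thin}
We have $\psi\in\mathcal A^n$ and $\psi(0)=\gamma(0)$. For every $|w|\le1$ there is $s\in[0,1]$ with
\begin{equation}\label{near}
|\Im\psi(w)|+|\Re\psi(w)-\gamma(s)|<d .
\end{equation}
If $w=e^{i\alpha}$ and $|\alpha|\le\pi\theta$, one can take $s=1$.
\end{lemma}

\begin{proof}
Write $\psi=\gamma\circ\lambda$ as in \eqref{disc}. The argument of the logarithm has positive real part and modulus in $[e^{-\ell},2]$. Hence
\[
-(\log2)/\ell\le\Re\lambda\le1,\qquad|\Im\lambda|\le\pi/(2\ell),
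\]
and so $|\lambda(w)-s|\le2/\ell\le1$ for some $s\in[0,1]$. Since $\lambda(1)=1$ and $|\lambda'|\le e^\ell/\ell$, we may take $s=1$ on the arc $|\alpha|\le e^{-\ell}$. Then $|\psi(w)-\gamma(s)|\le2m/\ell\le2d/3$, and the left side of \eqref{near} is at most $2\sqrt2\,d/3<d$.
\end{proof}

\section{A computation formula of $u$ in an arbitrary domain}

Fix $x_0\in\Omega$, a nonempty relatively open set $S\subset\partial\Omega$, and $0<h\le t_0\le T$.

\begin{definition}
Let $0<\theta<1$. We call $\psi\in\mathcal A^n$ an \emph{admissible disc with exponent $\theta$} if $\psi(0)=x_0$ and the inequality
\begin{equation}\label{adm}
|\Im\psi(w)|<|x-\Re\psi(w)|
\end{equation}
holds in each of the following two cases:

(a) $x\in\partial\Omega\setminus S$ and $|w|\le1$;

(b) $x\in\overline\Omega$ and $w=e^{i\alpha}$ with $|\alpha|\le\pi\theta$.
\end{definition}

\begin{proposition}\label{exist}
For all $\Omega$, $S$ and $x_0$ there is an admissible disc of the form \eqref{disc}.
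\end{proposition}

\begin{proof}
Let $B$ be an open ball centred at a point of $S$ with $B\cap\partial\Omega\subset S$. The open set $\Omega\cup B$ is connected and does not meet $\partial\Omega\setminus S$. Since $\partial\Omega$ is Lipschitz, it contains points outside $\overline\Omega$. By the Weierstrass approximation theorem there is a polynomial path $\gamma:[0,1]\to\Omega\cup B$ with $\gamma(0)=x_0$ and $\gamma(1)\notin\overline\Omega$. Choose $d>0$ not exceeding $\dist(\gamma([0,1]),\partial\Omega\setminus S)$ and $\dist(\gamma(1),\overline\Omega)$. In both cases (a) and (b), Lemma \ref{thin} gives
\[
|x-\Re\psi(w)|\ge d-|\Re\psi(w)-\gamma(s)|>|\Im\psi(w)|.\qedhere
\]
\end{proof}

Given an admissible disc with exponent $\theta$, define
\begin{equation}\label{v}
v_\tau(x,t)=J_h(x-x_0,t-t_0)-\int_{-\pi\theta}^{\pi\theta}J_h(x-\psi(e^{i\alpha}),t-t_0)\,p_\tau(\alpha)\,d\alpha .
\end{equation}
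For $\tilde f,\tilde g\in L^2(S\times]t_0-h,t_0[)$ set
\[
I(\tau;\tilde f,\tilde g)=\int_{t_0-h}^{t_0}\int_S\Big(\tilde g\,v_\tau-\tilde f\,\frac{\partial v_\tau}{\partial\nu}\Big)dS\,dt .
\]

\begin{theorem}\label{main}
Let $\psi$ be any admissible disc with exponent $\theta$, for instance that of Proposition \ref{exist}. Every solution of \eqref{heat} satisfies
\begin{equation}\label{formula}
u(x_0,t_0)=\lim_{\tau\to\infty}I(\tau;f,g).
\end{equation}
More precisely, there is a constant $C=C(\Omega,S,h,\psi,\theta)$ such that, if
\[
\|(f,g)\|_{(\partial\Omega\setminus S)\times]t_0-h,t_0[}\le M,\qquad\|(\tilde f-f,\tilde g-g)\|_{S\times]t_0-h,t_0[}\le\epsilon,
\]
then for all $\tau\ge0$
\begin{equation}\label{error}
|u(x_0,t_0)-I(\tau;\tilde f,\tilde g)|\le C\big(Me^{-\theta\tau}+\epsilon\,e^{(1-\theta)\tau}\big).
\end{equation}
If $0<\epsilon\le M$ and $\tau=\log(M/\epsilon)$, the error is at most $2C\epsilon^\theta M^{1-\theta}$.
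\end{theorem}

\begin{proof}
By compactness, \eqref{adm} holds on the closed arc $|\alpha|\le\pi\theta$ for all $x$ in an open set $O\supset\overline\Omega$. Thus $(x-\psi(e^{i\alpha}),t-t_0)\in Z$ for these $x,\alpha$ and all $t$. By Proposition \ref{strip}, the integral in \eqref{v} is a smooth solution of the backward heat equation in $O\times\R$. Therefore Proposition \ref{green} applies to $v_\tau$ with $t_1=t_0-2h/3$, and gives
\begin{equation}\label{rest}
u(x_0,t_0)-I(\tau;f,g)=\int_{t_0-h}^{t_0}\int_{\partial\Omega\setminus S}\Big(gv_\tau-f\frac{\partial v_\tau}{\partial\nu}\Big)dS\,dt .
\end{equation}
Since $J_h$ and $\nabla_yJ_h$ are bounded on compact subsets of $Z$, we also get from \eqref{p} and \eqref{v}
\begin{equation}\label{large}
|v_\tau|+|\nabla v_\tau|\le Ce^{(1-\theta)\tau}\quad\text{on }\partial\Omega\times[t_0-h,t_0].
\end{equation}

Next let $x$ be in a small neighbourhood of the compact set $\partial\Omega\setminus S$. By (a), $(x-\psi(w),t-t_0)\in Z$ for all $|w|\le1$ and all $t$. So $w\mapsto J_h(x-\psi(w),t-t_0)$ belongs to $\mathcal A$. Its value at $0$ is the first term of \eqref{v}. Lemma \ref{mean} yields
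\[
v_\tau(x,t)=\int_{\pi\theta<|\alpha|<\pi}J_h(x-\psi(e^{i\alpha}),t-t_0)\,p_\tau(\alpha)\,d\alpha .
\]
Here $|p_\tau|=e^{-\theta\tau}/(2\pi)$, and hence
\begin{equation}\label{small}
|v_\tau|+|\nabla v_\tau|\le Ce^{-\theta\tau}\quad\text{on }(\partial\Omega\setminus S)\times[t_0-h,t_0].
\end{equation}
By \eqref{small}, the right side of \eqref{rest} is bounded by $CMe^{-\theta\tau}$. By \eqref{large}, $|I(\tau;\tilde f-f,\tilde g-g)|\le C\epsilon e^{(1-\theta)\tau}$. This proves \eqref{error}, which implies the other assertions.
\end{proof}

We return to a general $\Gamma$.

\begin{corollary}\label{all}
Let $\Gamma\subset\partial\Omega\times]0,T[$ be relatively open, let $\Pi$ be its projection on the time axis, and let $(x_0,t_0)\in\Omega\times]0,T[$.

{\rm(i)} If $t_0\in\Pi$, then \eqref{formula} gives $u(x_0,t_0)$ from the data on $\Gamma$. If $t_0\in\overline\Pi$, then $u(x_0,t_0)$ is a limit of such values.

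{\rm(ii)} If $t_0\notin\overline\Pi$, then $u(x_0,t_0)$ is not determined by the data on $\Gamma$, even together with $u(\cdot,0)$ on the whole of $\Omega$.
\end{corollary}

\begin{proof}
If $t_0\in\Pi$, the open set $\Gamma$ contains some $S\times]t_0-h,t_0[$. This and the continuity of $u$ give (i). For (ii) take $U$ from \eqref{U} with $y\notin\overline\Omega$ and $h<\dist(t_0,\Pi\cup\{0\})$. All the data of $U$ vanish, while $U(x_0,t_0)>0$.
\end{proof}

\begin{remark}
Under the hypothesis \eqref{half}, any $x\in\partial\Omega$ with $x\cdot\omega>x_0\cdot\omega$ satisfies $(x,t_0)\in\Gamma$, so that $t_0\in\Pi$. Thus Theorem \ref{main} covers every configuration allowed in \cite{I}.
\end{remark}

\begin{remark}
Suppose that $x_0$ sees a point $x_1\notin\overline\Omega$ through $S$, in the sense that the segment $[x_0,x_1]$ misses $\partial\Omega\setminus S$. Such a point always exists if $\Omega$ is convex. Then we may take $\gamma(s)=x_0+s(x_1-x_0)$, and $m=|x_1-x_0|$ in \eqref{disc}.
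\end{remark}

\section{The best exponent for a rod and for a plate}

In this section $t_0=T$, $0<y_0<L$, and
\[
\Omega=]0,L[\times B_R,\qquad S=\{0\}\times B_R,\qquad x_0=(y_0,0),
\]
where $B_R=\{x'\in\R^{n-1}:|x'|<R\}$. For $n=1$ the second factor is omitted. Since $\int_0^1\sqrt{\cot(\pi\sigma/2)}\,d\sigma=\sqrt2$, there is a unique $\theta_*\in]0,1[$ with
\begin{equation}\label{star}
\frac1{\sqrt2}\int_0^{\theta_*}\sqrt{\cot(\pi\sigma/2)}\,d\sigma=1-\frac{y_0}L .
\end{equation}

\begin{theorem}\label{sharp}
{\rm(i)} Let $0<\theta<\theta_*$. If $n=1$, or if $n\ge2$ and $R$ is large enough depending on $\theta,y_0,L$, then there is an admissible disc with exponent $\theta$.

{\rm(ii)} For all $n$ and $R$ there is $C>0$ with the following property. For every small $\epsilon>0$ there is a real solution $u$ of \eqref{heat} with $u(\cdot,0)=0$ and
\[
\|(f,g)\|_{\partial\Omega\times]0,T[}\le1,\quad\|(f,g)\|_{S\times]0,T[}\le\epsilon,\quad
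u(x_0,T)\ge\frac{\epsilon^{\theta_*}}{C\,(\log(1/\epsilon))^{3/2}}.
\]
\end{theorem}

In (ii) both $u$ and $-u$ are compatible with the measurement $\tilde f=\tilde g=0$. So no reconstruction of $u(x_0,T)$, linear or not, has worst-case error $O(\epsilon^\theta)$ with $\theta>\theta_*$, even if it uses the exact initial data and the record on all of $]0,T[$. By (i), Theorem \ref{main} attains each $\theta<\theta_*$ without initial data and with $h$ arbitrarily small.

In the proof $V=\{s\in\C:|\Im s|<\Re s\}$, and square roots are principal values.

\subsection{Proof of (i)}

On the strip $0\le\Re\sigma\le1$ define
\[
Y(\sigma)=L-\frac L{\sqrt2}\int_0^\sigma\sqrt{\cot(\pi\sigma'/2)}\,d\sigma'.
\]
For $\sigma=a+ib$ we have
\[
\cot\frac{\pi\sigma}2=\frac{\sin\pi a-i\sinh\pi b}{\cosh\pi b-\cos\pi a}.
\]
So the integrand lies in $V$ for $0<a<1$. On the lines $a=0$ and $a=1$ it has the argument $\mp\pi/4$ for $\pm b>0$. The singularity at $0$ is integrable. Hence $Y$ is holomorphic in the open strip and continuous in the closed strip. It decreases on $[0,1]$, with $Y(0)=L$, $Y(\theta_*)=y_0$ and $Y(1)=0$. Integrating vertically from $0$ and from $1$, we get
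\[
Y(ib)\in L-\overline V,\qquad Y(1+ib)\in-\overline V .
\]
Integrating horizontally from $ib$, we get $Y\in L-\overline V$ in the whole strip, since $\overline V$ is a convex cone.

Choose $\theta<\theta'<\theta_*$ and put $\eta=Y(\theta')-y_0>0$. With $\varphi_{\theta'}$ from \eqref{phi} and $0<r<1$, define
\[
\psi_1(w)=Y(\varphi_{\theta'}(rw))-\eta,\qquad\psi=(\psi_1,0).
\]
Then $\psi\in\mathcal A^n$, $\psi(0)=x_0$, and $|\Im\psi_1|<L-\Re\psi_1$ for $|w|\le1$. A point $x$ of $\partial\Omega\setminus S$ has $x_1=L$ or $|x'|=R$. So (a) holds, provided that $R>\max|\Im\psi_1|$ when $n\ge2$.

As $r\to1$, $\varphi_{\theta'}(re^{i\alpha})$ converges uniformly for $|\alpha|\le\pi\theta$, and the limits form a compact subset of the line $\Re\sigma=1$. The corresponding limits of $\psi_1(e^{i\alpha})$ form a compact subset of $-\eta-\overline V\subset-V$. So for $r$ close to $1$ we have $|\Im\psi_1|<-\Re\psi_1$ on the arc. Since $x_1\ge0$ on $\overline\Omega$, this gives (b). We fix $r$ first and then $R$.\qed

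\subsection{Proof of (ii)}

We construct solutions that depend only on $y=x_1$ and $t$.

\emph{Step 1: a phase function.} Define
\[
P(s)=\frac4\pi\int_0^s\frac{s-v}{1+v^4}\,dv,\qquad s\in V .
\]
The derivative $P'(s)=(4/\pi)\int_0^s(1+v^4)^{-1}dv$ has only logarithmic singularities at $e^{\pm i\pi/4}$, so $P$ extends continuously to $\overline V$. From $\int_0^\infty(1+v^4)^{-1}dv=\pi/(2\sqrt2)$ and $\int_0^\infty v(1+v^4)^{-1}dv=\pi/4$ we obtain
\begin{equation}\label{Pinf}
P(s)=\sqrt2\,s-1+\frac4\pi\int_s^{\infty}\frac{v-s}{1+v^4}\,dv ,
\end{equation}
where the last integral is taken along the ray through $s$ and is $O(|s|^{-2})$ as $|s|\to\infty$. Along either edge of $V$ the form $(s-v)(1+v^4)^{-1}dv$ is purely imaginary. Using the definition for $\rho<1$ and \eqref{Pinf} for $\rho>1$, we find
\begin{equation}\label{edge}
\Re P(\rho e^{\pm i\pi/4})=\max\{\rho-1,0\},\qquad\rho\ge0 .
\end{equation}
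Set
\[
\kappa=\sqrt2/L,\qquad s_0=\sqrt{\tan(\pi\theta_*/2)},\qquad\Psi(s)=P(s)-\kappa(L-y_0)s .
\]
The substitution $\sigma=(2/\pi)\arctan v^2$ turns \eqref{star} into $P'(s_0)=\kappa(L-y_0)$. Consequently
\[
\Psi'(s)=\frac4\pi\int_{s_0}^s\frac{dv}{1+v^4},\qquad\Psi''(s_0)>0,\qquad
\Psi(s_0)=-\frac4\pi\int_0^{s_0}\frac{v\,dv}{1+v^4}=-\theta_* .
\]

\emph{Step 2: a contour.} Let $\mathcal C\subset\overline V$ run radially from $e^{-i\pi/4}$ to $s_0e^{-i\pi/4}$, then along $|s|=s_0$ to $s_0e^{i\pi/4}$, and then radially to $e^{i\pi/4}$. We claim that $\Re\Psi$ attains its maximum on $\mathcal C$ only at $s_0$. For $0<\alpha<\pi/4$,
\[
\frac d{d\alpha}\Re\Psi(s_0e^{i\alpha})
=-\frac{4s_0^2}\pi\int_0^\alpha\frac{\cos(\alpha+\alpha')+s_0^4\cos(\alpha-3\alpha')}{|1+s_0^4e^{4i\alpha'}|^2}\,d\alpha'<0,
\]
because both cosines are positive. By \eqref{edge},
\[
\Re\Psi(\rho e^{i\pi/4})=\max\{\rho-1,0\}-(1-y_0/L)\rho ,
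\]
which decreases as $\rho$ approaches $1$ from either side. Since $\Psi(\bar s)=\overline{\Psi(s)}$, the claim follows.

\emph{Step 3: the solutions and their upper bounds.} For $\Lambda\ge1$ and $s\in\overline V$ let
\[
\zeta=\zeta_\Lambda(s)=\sqrt{\kappa^2\Lambda^2s^2+\Lambda/T}.
\]
Then $\Re\zeta^2\ge\Lambda/T$, $\zeta\in V$ and $|\zeta|\le C\Lambda(1+|s|)$. The angle between $\zeta$ and $s$ is at most $\pi/2$, so $|\zeta+\kappa\Lambda s|\ge\kappa\Lambda|s|$. From $\zeta-\kappa\Lambda s=(\Lambda/T)/(\zeta+\kappa\Lambda s)$ we get
\begin{equation}\label{zeta}
|\zeta-\kappa\Lambda s|\le\frac1{\kappa T|s|},\qquad
\zeta-\kappa\Lambda s\to\frac1{2\kappa Ts}\ \text{ uniformly on $\mathcal C$ as }\Lambda\to\infty .
\end{equation}
Define
\[
u_\Lambda(y,t)=\frac1i\int_{\mathcal C}\exp\big\{\Lambda P(s)-(L-y)\zeta+(t-T)\zeta^2\big\}\frac{ds}{(1+s)^3}.
\]
This is a smooth solution of the heat equation on $\R^2$, and it is real by the symmetry of $\mathcal C$. The integrand is holomorphic in $V$ and continuous on $\overline V$, so we may deform the contour within $\overline V$.

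First replace $\mathcal C$ by the two segments that join $e^{\pm i\pi/4}$ to $0$. There $\Re P=0$, and we obtain
\begin{equation}\label{b1}
|u_\Lambda|+|\partial_yu_\Lambda|\le C\Lambda e^{\Lambda(t-T)/T},\qquad y\le L,\ 0\le t\le T .
\end{equation}
Next let $y=0$ and $0\le t\le T$. We have
\[
\Lambda P(s)-L\zeta=\Lambda(P(s)-\sqrt2\,s)-L(\zeta-\kappa\Lambda s).
\]
By \eqref{Pinf} and \eqref{zeta}, for fixed $\Lambda$ the integrands of $u_\Lambda$ and $\partial_yu_\Lambda$ are $O(|s|^{-2})$ at infinity in $\overline V$. So we may replace $\mathcal C$ by the two rays $\rho e^{\pm i\pi/4}$, $\rho\ge1$. On them $\Re(P(s)-\sqrt2\,s)=-1$ by \eqref{edge}, and hence
\begin{equation}\label{b2}
|u_\Lambda(0,t)|+|\partial_yu_\Lambda(0,t)|\le C\Lambda e^{-\Lambda},\qquad0\le t\le T .
\end{equation}

\emph{Step 4: the lower bound.} We have
\[
u_\Lambda(y_0,T)=\frac1i\int_{\mathcal C}e^{\Lambda\Psi(s)}A_\Lambda(s)\,ds,\qquad
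A_\Lambda(s)=\frac{e^{-(L-y_0)(\zeta-\kappa\Lambda s)}}{(1+s)^3}.
\]
By \eqref{zeta}, $A_\Lambda$ converges uniformly on $\mathcal C$ to a continuous function $A$ with $A(s_0)>0$. By Step 2, the part of $\mathcal C$ outside a neighbourhood of $s_0$ contributes an amount exponentially smaller than $e^{-\theta_*\Lambda}$. Near $s_0$,
\[
\Psi(s_0e^{i\alpha})=-\theta_*-\tfrac12s_0^2\Psi''(s_0)\alpha^2+O(\alpha^3).
\]
Rescaling $\alpha$ by $\Lambda^{-1/2}$ and using dominated convergence, we get
\begin{equation}\label{b3}
\lim_{\Lambda\to\infty}\Lambda^{1/2}e^{\theta_*\Lambda}u_\Lambda(y_0,T)=A(s_0)\sqrt{2\pi/\Psi''(s_0)}>0 .
\end{equation}

\emph{Step 5: removal of the initial data.} By \eqref{b1}, the supremum norm and the Lipschitz constant of $y\mapsto u_\Lambda(\min\{y,L\},0)$ on $\R$ are at most $C\Lambda e^{-\Lambda}$. Let $u_\Lambda^0$ be its convolution with the heat kernel. Then $|u^0_\Lambda|+|\partial_yu^0_\Lambda|\le C\Lambda e^{-\Lambda}$ for $t>0$. Put
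\[
\Lambda=\log(1/\epsilon),\qquad u=(u_\Lambda-u_\Lambda^0)/(C'\Lambda),
\]
with a large constant $C'$. This function is smooth for $t>0$ and bounded together with its space gradient, so it is a solution in the sense of Section 2. It has $u(\cdot,0)=0$. The two upper bounds in (ii) follow from \eqref{b1} and \eqref{b2}. The lower bound follows from \eqref{b3}, since $\theta_*<1$.\qed

\begin{remark}
The left side of \eqref{star} is a strictly concave function of $\theta_*$ with values $0$ at $0$ and $1$ at $1$. Hence $\theta_*<1-y_0/L$. Near the inaccessible end the exponent vanishes quadratically: $\theta_*\sim(\pi/4)(1-y_0/L)^2$ as $y_0\to L$.
\end{remark}

\section{A family of fundamental solutions containing $K_z$}

Let $z=a+ib$ with $a,b\in\R^n$, $b\neq0$. For an entire function $E$ on $\C^n$ define
\begin{equation}\label{KE}
K_{z,E}(x,t)=\Phi(x,t)-\frac1{(2\pi)^n}\int_{|\xi|<|b|}e^{x\cdot\zeta-t\zeta\cdot\zeta}E(\zeta)\,d\xi,\qquad\zeta=a+i\xi .
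\end{equation}
The integral is an entire solution of the backward heat equation, so $K_{z,E}$ is a fundamental solution. For $E=1$, \eqref{KE} is the representation \cite[(5.7), (5.8)]{I} of Ikehata's kernel $K_z$. We use the same expression for complex $x$. As in \cite[(4.6)]{I}, we fix $c>0$ and, given $\omega\in S^{n-1}$, let $z$ depend on $\tau\ge2/c^2$ in such a way that
\begin{equation}\label{z}
a=c\tau\omega,\qquad|b|^2=c^2\tau^2-\tau .
\end{equation}
Note that $c\tau/2\le|b|\le c\tau$.

\subsection{Decay of $K_z$ at complex points}

The following is a variant of \cite[Proposition 5.2]{I}.

\begin{lemma}\label{decay}
Given $T_0>0$, there are $N,C>0$ such that $|K_z(y,t)|\le Ce^{-\tau}$ whenever $\tau\ge2/c^2$, $|t|\le T_0$, $|\Im y|\le1$ and $\omega\cdot\Re y\le-N$.
\end{lemma}

\begin{proof}
Let $N\ge2$. For $\zeta=a+i\xi$, \eqref{z} gives
\[
|e^{y\cdot\zeta-t\zeta\cdot\zeta}|\le e^{(T_0-cN)\tau}\,e^{|\xi|+t(|\xi|^2-|b|^2)} .
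\]
Suppose first that $t\ge-1/|b|$. For $|\xi|<|b|$ the last exponent is at most $2|b|$. So the integral in \eqref{KE} with $E=1$ is $O(\tau^ne^{(T_0+2c-cN)\tau})$. The term $\Phi$ vanishes for $t\ge0$, and for $-1/|b|\le t<0$
\[
|\Phi(y,t)|\le C|t|^{-n/2}e^{-(N^2-1)/(4|t|)}\le Ce^{-(N^2-2)c\tau/8}.
\]

Suppose next that $t<-1/|b|$. Evaluating a Gaussian integral, we have $\Phi(y,t)=(2\pi)^{-n}\int_{\R^n}e^{y\cdot\zeta-t\zeta\cdot\zeta}d\xi$. So $K_z$ is the same integral over $|\xi|>|b|$. There
\[
|\xi|+t(|\xi|^2-|b|^2)\le|\xi|-2(|\xi|-|b|)=2|b|-|\xi|,
\]
and hence $K_z(y,t)=O(e^{(T_0+2c-cN)\tau})$. It remains to take $N$ large.
\end{proof}

\subsection{The sets on which fundamental solutions can decay}

\begin{theorem}\label{family}
Let $X\subset\R^{n+1}\setminus\{0\}$ be compact and let $X_0=\{x:(x,0)\in X\}$. The following are equivalent.

{\rm(i)} The origin lies in an unbounded component of $\R^n\setminus X_0$.

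{\rm(ii)} There are $\omega\in S^{n-1}$ and $\psi,\theta$ of the form \eqref{disc} such that, with $z$ as in \eqref{z} and
\[
E_\tau(\zeta)=\int_{-\pi\theta}^{\pi\theta}e^{-\psi(e^{i\alpha})\cdot\zeta}p_\tau(\alpha)\,d\alpha,
\]
we have $K_{z,E_\tau}=O(e^{-\theta\tau})$ as $\tau\to\infty$, uniformly in a neighbourhood of $X$.

{\rm(iii)} Some sequence of fundamental solutions tends to $0$ uniformly in a neighbourhood of $X$.
\end{theorem}

\begin{proof}
Assume (i). There is a curve from $0$ to infinity in $\R^n\setminus X_0$ that ends in a half line. Let $\omega$ be the direction of this half line. Regarded as a subset of $\{t=0\}$, the curve is closed and misses $X$. So it misses a compact neighbourhood $X'$ of $X$. Take $T_0$ with $|t|\le T_0$ on $X'$, and take $N$ from Lemma \ref{decay}. Approximating a long piece of the curve, we find a polynomial path $\gamma:[0,1]\to\R^n\setminus X'_0$ with
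\[
\gamma(0)=0,\qquad\omega\cdot(x-\gamma(1))\le-N-1\quad\text{for all }(x,t)\in X'.
\]
Define $\psi$ and $\theta$ by \eqref{disc} with $d=\min\{1,\dist(\gamma([0,1]),X_0')\}$.

For $(x,t)\in X'$ and $|w|\le1$ the points $(x-\psi(w),t)$ lie in $Z$. This is trivial if $t\ne0$, and follows from \eqref{near} if $t=0$. They form a compact set, on which $\Phi$ is therefore bounded. Fubini's theorem, and then Lemma \ref{mean} applied to $w\mapsto\Phi(x-\psi(w),t)$, give on $X'$
\begin{align*}
K_{z,E_\tau}(x,t)&=\Phi(x,t)+\int_{|\alpha|<\pi\theta}(K_z-\Phi)(x-\psi(e^{i\alpha}),t)\,p_\tau(\alpha)\,d\alpha\\
&=\int_{\pi\theta<|\alpha|<\pi}\Phi(x-\psi(e^{i\alpha}),t)\,p_\tau(\alpha)\,d\alpha\\
&\quad+\int_{|\alpha|<\pi\theta}K_z(x-\psi(e^{i\alpha}),t)\,p_\tau(\alpha)\,d\alpha .
\end{align*}
The first of the last two integrals is $O(e^{-\theta\tau})$ by \eqref{p}. In the second, \eqref{near} with $s=1$ shows that $y=x-\psi(e^{i\alpha})$ satisfies the hypotheses of Lemma \ref{decay}. So it is $O(e^{-\tau}e^{(1-\theta)\tau})=O(e^{-\theta\tau})$. This proves (ii), and (ii) implies (iii).

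Finally assume (iii), with a sequence $K_j$, and suppose that the component $B$ of $\R^n\setminus X_0$ containing $0$ is bounded. Then $\partial B\subset X_0$. Hence for some $0<h<\dist(0,\partial B)$ we have $K_j\to0$ uniformly on
\[
Q=\{(x,t):\dist(x,\partial B)\le h,\ |t|\le h\}.
\]
Take $\chi\in C_0^\infty(B)$ equal to $1$ at all $x\in B$ with $\dist(x,\partial B)\ge h$. Take $U$ from \eqref{U} with $t_0=0$ and $y\notin\overline B$. Then $\chi U\in C_0^\infty(\R^{n+1})$, and $(\partial_t-\triangle)(\chi U)$ is supported in $Q$. Thus
\[
0<U(0,0)=\langle K_j,(\partial_t-\triangle)(\chi U)\rangle\longrightarrow0,
\]
a contradiction.
\end{proof}

\begin{corollary}
Let $F\subset\R^{n+1}$ be a closed set containing a curve that runs from the origin to infinity in $\{t=0\}$. Then a sequence of members of the family \eqref{KE} tends to $0$ locally uniformly outside $F$.
\end{corollary}

\begin{proof}
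Exhaust $\R^{n+1}\setminus F$ by compact sets $X^j$. Each of them satisfies (i), so there is a member with $|K_{z,E}|\le1/j$ on $X^j$.
\end{proof}

For example, $F$ may be the solid paraboloid $x_1\ge|x'|^2+t^2$, an arbitrarily thin cone about the positive $x_1$-axis, or that half line alone.

\begin{remark}
The equivalence of (i) and (iii) is close in substance to Jones's Runge theorem for the heat equation \cite{J1}. The use of a solution with compact support in time in the last part of the proof comes from there. The new statement is (ii), which gives explicit kernels with an exponential rate inside one family through $K_z$.
\end{remark}

\end{document}
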